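\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}

\begin{document}
\title[Slow decay of semigroups with empty spectrum]{Arbitrarily slow decay of Hilbert space contraction semigroups with empty spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Callewaert, Neyt, and Vindas that a bounded operator semigroup whose generator has empty spectrum may have classical orbits that decay arbitrarily slowly. The proof yields more. For each positive function $r$ tending to $0$, it produces a contraction semigroup $(T(t))_{t\geq0}$ on a Hilbert space $X$, with generator $A$, and a vector $x\in X$ such that $\sigma(A)=\varnothing$ and
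$$
\lim_{t\to\infty}\frac{\|T(t)A^{-1}x\|_{X}}{r(t)}=\infty.
$$
The operator $A^{-1}$ is an explicit direct sum of Volterra convolution operators.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

A basic problem in the theory of evolution equations is to decide how much the spectrum of an operator $A$ reveals about the long-time behavior of the solutions to $u'=Au$. General background can be found in the monographs \cite{ABHN,EN}, and the part of the subject that concerns us is surveyed in \cite{CST}.

Consider a bounded $C_0$-semigroup $\mathcal{T}=(T(t))_{t\geq0}$ on a complex Banach space $X$, generated by $A$. One calls $\mathcal{T}$ \emph{semi-uniformly stable} when $A$ has a bounded inverse and
\begin{equation}\label{eq:SemiUniform}
\|T(t)A^{-1}\|_{L(X)}\to0, \qquad \text{as } t\to\infty.
\end{equation}
The spectrum alone decides whether this happens, by a result that originates in the work of Arendt and Batty \cite{AB} (see \cite{BD,CST} for this formulation).

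\begin{theorem}\label{t:Qualitative}
A bounded $C_0$-semigroup is semi-uniformly stable precisely when its generator has no spectrum on $i\R$.
\end{theorem}

Callewaert, Neyt, and Vindas \cite[Theorem 1.2]{CNV} showed that the spectrum does not control the speed in \eqref{eq:SemiUniform}, even when it is empty. Given a positive function $r$ tending to $0$, they found a bounded $C_0$-semigroup on a Banach space, with $\sigma(A)=\varnothing$, and a vector $x$ for which $\limsup_{t\to\infty}\|T(t)A^{-1}x\|_X/r(t)=\infty$. The purpose of this note is to give a simpler proof of their theorem. We obtain it in the following stronger form, where the space is a Hilbert space, the semigroup is contractive, and the upper limit is a limit.

\begin{theorem}\label{t:Main}
Let $r:[0,\infty)\to(0,\infty)$ tend to $0$ at $\infty$. There are a separable Hilbert space $X$, a $C_0$-semigroup of contractions $\mathcal{T}=(T(t))_{t\geq0}$ on $X$ with generator $A$, and a vector $x\in X$ such that $\sigma(A)=\varnothing$, the operator $A^{-1}$ is compact, and
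\begin{equation}\label{eq:Main}
\lim_{t\to\infty}\frac{\|T(t)A^{-1}x\|_X}{r(t)}=\infty.
\end{equation}
\end{theorem}

In particular, one may take $X=\ell^2$ for every $r$, whereas the space in \cite{CNV} is tailored to the rate.

The argument in \cite{CNV}, which is the only earlier one known to us, starts from a scalar function with entire Laplace transform and slow decay. The existence of such functions is itself a nontrivial theorem. Results of this type have been proved with the open mapping theorem for Fr\'echet spaces \cite{DV} and by contour deformation in oscillatory integrals \cite{BDV}. Adapting a method of Borichev and Tomilov \cite[Section 4]{BT}, the authors of \cite{CNV} then build a space around this function and study translations on it. Boundedness of the semigroup requires a regularized weight and Levinson's lemma, and emptiness of the spectrum requires a Tauberian theorem.

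The proof in Section \ref{sec:Proof} uses none of these tools. We write down $A^{-1}$ directly, using convolution with the function $1-s$ on $[0,1]$. Its Fourier transform has real part $(1-\cos\xi)/\xi^2\geq0$, and takes the nonzero imaginary value $1/(2\pi i)$ at $\xi=2\pi$. On a long interval $(0,\ell)$, the convolution is therefore accretive and has $e^{2\pi is}$ as an approximate eigenfunction with an imaginary approximate eigenvalue. It is also a Volterra operator, so its spectrum is $\{0\}$. The decisive point is that its norm stays bounded as $\ell\to\infty$. A direct sum of such operators with weights $1/n$ thus has spectrum $\{0\}$ \emph{however the lengths are chosen}, which leaves us free to adapt the lengths to $r$.

The individual ingredients are classical. Direct sums of ever larger blocks with ever higher frequencies go back to Zabczyk's example \cite{Zabczyk}, which is made of Jordan matrices and so has nonempty spectrum. Inverting a Volterra operator is the usual way to obtain an empty spectrum. The positivity above is that of Fej\'er's kernel, and kernels of positive type are a standard tool for Volterra equations \cite[Chapter 16]{GLS}. Our contribution is to combine these ideas in a construction that reaches every rate $r$.

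The scalar theorem on which \cite{CNV} relies, stated there as Theorem 1.3, now becomes a consequence of the semigroup result.

\begin{corollary}\label{c:Scalar}
For $r$ as in Theorem \ref{t:Main}, there is $g\in C^1[0,\infty)$ such that $g'(t)\to0$ as $t\to\infty$, the Laplace transform of $g$ extends to an entire function, and $\limsup_{t\to\infty}|g(t)|/r(t)=\infty$.
\end{corollary}

Let us finally recall that rates in \eqref{eq:SemiUniform} do become available once the growth of the resolvent along $i\R$ is known; see \cite{BD} for Banach spaces and \cite{BT,RSS} for sharp results on Hilbert spaces. Theorem \ref{t:Main} shows that such information cannot be replaced by the absence of spectrum in the Hilbert space theory either.

\section{The proof of Theorem \ref{t:Main}}\label{sec:Proof}

We begin with the building blocks. Let $k(s)=\max\{1-|s|,0\}$ for $s\in\R$. Given $\ell\geq1$, define an operator on $L^2(0,\ell)$ by
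\[
V_\ell f(s)=\int_0^s k(s-\tau)f(\tau)\,d\tau,\qquad 0<s<\ell.
\]

\begin{lemma}\label{l:Block}
The operator $V=V_\ell$ has the following properties.
\begin{itemize}
\item[(i)] $\|V\|\leq1/2$, and $I+\lambda V$ is invertible for every $\lambda\in\C$.
\item[(ii)] $\Real\langle Vf,f\rangle>0$ whenever $f\neq0$.
\item[(iii)] The unit vector $u(s)=\ell^{-1/2}e^{2\pi is}$ satisfies $\|u-2\pi iVu\|\leq\pi/\sqrt{\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Young's inequality gives $\|V\|\leq\int_0^\infty k(s)\,ds=1/2$. Since $0\leq k\leq1$, the power $V^m$ is convolution on $(0,\ell)$ with a function bounded by $s^{m-1}/(m-1)!$. Hence $\|V^m\|\leq\ell^m/m!$, and the Neumann series for $(I+\lambda V)^{-1}$ converges for all $\lambda$.

(ii) Extend $f$ by zero to $\R$ and put $F(y)=\int_{-\infty}^y f(s)\,ds$. The number $k(s-\tau)$ is the length of $[s,s+1]\cap[\tau,\tau+1]$, so Fubini's theorem yields
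\[
2\Real\langle Vf,f\rangle=\int_0^\ell\int_0^\ell k(s-\tau)f(\tau)\overline{f(s)}\,d\tau\,ds=\int_{\R}|F(y)-F(y-1)|^2\,dy.
\]
If the last integral vanishes, then the continuous function $F$ is $1$-periodic. Being zero on $(-\infty,0]$, it is zero everywhere, whence $f=0$.

(iii) We have $Vu(s)=u(s)\int_0^s k(\tau)e^{-2\pi i\tau}\,d\tau$, while an integration by parts shows that $\int_0^\infty k(\tau)e^{-2\pi i\tau}\,d\tau=1/(2\pi i)$. Therefore,
\[
u(s)-2\pi iVu(s)=2\pi i\,u(s)\int_s^\infty k(\tau)e^{-2\pi i\tau}\,d\tau.
\]
This vanishes for $s\geq1$ and has modulus at most $\pi/\sqrt{\ell}$ for $0<s<1$.
\end{proof}

To pass to a semigroup, we use the Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}: if $A$ is a densely defined operator on a Hilbert space, $\Real\langle Af,f\rangle\leq0$ for all $f\in D(A)$, and $I-A$ is surjective, then $A$ generates a $C_0$-semigroup of contractions.

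\begin{proof}[Proof of Theorem \ref{t:Main}]
Choose $0<t_1<t_2<\cdots$ tending to $\infty$ such that $r(t)\leq n^{-3}$ for $t\geq t_n$, and set
\[
\omega_n=2\pi n,\qquad \ell_n=4\pi^2(1+\omega_nt_{n+1})^2.
\]
Our Hilbert space and the basic operator on it are
\[
X=\bigoplus_{n\geq1}L^2(0,\ell_n),\qquad K=\bigoplus_{n\geq1}\frac1n V_{\ell_n}.
\]
The blocks of $K$ are Hilbert--Schmidt operators whose norms tend to $0$, so $K$ is compact. By Lemma \ref{l:Block}(ii), $\Real\langle Kf,f\rangle>0$ for all nonzero $f\in X$. Thus $K$ is injective, and no nonzero vector is orthogonal to its range. We may then define
\[
A=-K^{-1}\qquad\text{on the dense domain } D(A)=K(X).
\]

We first show that $\sigma(A)=\varnothing$. Fix $\lambda\in\C$. By Lemma \ref{l:Block}(i), every block $I+\lambda V_{\ell_n}/n$ is invertible, and its inverse has norm at most $2$ once $n\geq|\lambda|$. Hence $I+\lambda K$ is invertible on $X$. Since $(\lambda-A)K=I+\lambda K$, the operator $\lambda-A:D(A)\to X$ is bijective, with bounded inverse
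\begin{equation}\label{eq:Resolvent}
(\lambda-A)^{-1}=K(I+\lambda K)^{-1}.
\end{equation}

Moreover, $\Real\langle AKf,Kf\rangle=-\Real\langle f,Kf\rangle\leq0$ for $f\in X$, so $A$ generates a $C_0$-semigroup of contractions $(T(t))_{t\geq0}$ by the Lumer--Phillips theorem. The orthogonal projection $P_n$ onto the $n$th summand commutes with the resolvent \eqref{eq:Resolvent}, and therefore with each $T(t)$.

It remains to find $x$. Let $u_n$ be the unit vector of Lemma \ref{l:Block}(iii) in the $n$th summand. Then $w_n=u_n-i\omega_nKu_n$ satisfies $\|w_n\|\leq\pi/\sqrt{\ell_n}$. As $Ku_n\in D(A)$ and $AKu_n=-u_n$, we have
\[
\frac{d}{dt}\left(e^{i\omega_nt}T(t)Ku_n\right)=-e^{i\omega_nt}T(t)w_n,
\]
and so $\|T(t)Ku_n\|\geq\|Ku_n\|-t\|w_n\|$. Also, $\omega_n\|Ku_n\|=\|u_n-w_n\|\geq1-\|w_n\|$. By the choice of $\ell_n$,
\[
\omega_n\|T(t)Ku_n\|\geq1-(1+\omega_nt)\frac{\pi}{\sqrt{\ell_n}}\geq\frac12,\qquad 0\leq t\leq t_{n+1}.
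\]
Now take $x=\sum_{n\geq1}u_n/n$, which belongs to $X$ because the $u_n$ are orthonormal. For $t_n\leq t\leq t_{n+1}$,
\[
\|T(t)A^{-1}x\|\geq\|P_nT(t)Kx\|=\frac1n\|T(t)Ku_n\|\geq\frac{1}{4\pi n^2}\geq\frac{n}{4\pi}\,r(t).
\]
These intervals cover $[t_1,\infty)$, and \eqref{eq:Main} follows.
\end{proof}

We close with the scalar consequence, which is the only place where Theorem \ref{t:Qualitative} is used.

\begin{proof}[Proof of Corollary \ref{c:Scalar}]
Let $\mathcal{T}$ and $x$ be as in Theorem \ref{t:Main}. The sequence $T(m)A^{-1}x/r(m)$, $m\geq1$, is unbounded in $X$. The uniform boundedness principle provides $y\in X$ such that $g(t)=\langle T(t)A^{-1}x,y\rangle$ satisfies $\limsup_{m\to\infty}|g(m)|/r(m)=\infty$. The Laplace transform of $g$ is $\langle(\lambda-A)^{-1}A^{-1}x,y\rangle$, which is entire because $\sigma(A)=\varnothing$. By Theorem \ref{t:Qualitative}, $T(t)f\to0$ for $f\in D(A)$, and hence for all $f\in X$ by density and contractivity. Thus the continuous function $g'(t)=\langle T(t)x,y\rangle$ tends to $0$.
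\end{proof}

\end{document}
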